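\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cL{{\mathscr L}}
\def\cP{{\mathscr P}}
\def\Res{\mathrm{Res}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}
\def\lra{\longrightarrow}
\def\ol#1{\overline{#1}}

\begin{document}
\title{An elementary proof of the functional logarithmic formula for ${}_3F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{intro-sect}
Put $(\alpha)_0:=1$ and $(\alpha)_n:=\alpha(\alpha+1)\cdots(\alpha+n-1)$.
This note concerns the {\it hypergeometric series}
\[
{}_3F_2\left({\alpha_1,\alpha_2,\alpha_3\atop \beta_1,\beta_2};x\right)
=\sum_{n=0}^\infty\frac{(\alpha_1)_n(\alpha_2)_n(\alpha_3)_n}{(\beta_1)_n(\beta_2)_n}\frac{x^n}{n!}
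\qquad(\beta_j\notin\Z_{\leq0}),
\]
which converges for $|x|<1$ and continues analytically along every path in $\C\setminus\{0,1\}$.

Asakura, Otsubo and Terasoma \cite{AOT} found a condition on $a,b,q\in\Q$ under which the value of
${}_3F_2\left({1,1,q\atop a,b};x\right)$ at $x=1$ can be written with algebraic numbers and their logarithms.
Asakura and Otsubo \cite{AO} then showed that, under an interlacing condition, the function itself lies in
\[
\cL:=\ol{\Q(x)}+\ol{\Q(x)}\log\ol{\Q(x)}^\times
=\Big\{f+\sum_{j=1}^m g_j\log h_j \Bigm| f,g_j,h_j\in\ol{\Q(x)},\ h_j\neq0\Big\}.
\]
Their proof, the only one we know of, realizes the function as a Beilinson regulator of a family of fibred surfaces.
It needs a regulator formula, a computation of Hodge numbers and the algebraicity of $(1,1)$-classes.

We give a short proof which uses a single algebraic curve.
The function satisfies an inhomogeneous Gauss equation, and the interlacing condition says that the homogeneous equation has a finite monodromy group $G$.
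Variation of constants then expresses the function by two abelian integrals on a $G$-covering $C\to\P^1$.
The integrands span a representation of $G$ whose multiplicity in $H^1(C,\C)$ is $2-1-1=0$.
Their periods therefore come from residues alone, and this makes the integrals elementary.
We take for granted only the local theory of Fuchsian equations, characters of finite groups, and basic facts on algebraic curves.
The same setting yields the converse, which was conjectured in \cite{AO}.

\section{Main Theorem}\label{main-sect}
Let $\{x\}\in[0,1)$ be the fractional part of $x\in\Q/\Z$, and let $\hat\Z^\times$ act on $\Q/\Z$ by multiplication.
Throughout, $a,b,q$ are rational numbers with
\begin{equation}\label{nonint}
q,\ a,\ b,\ q-a,\ q-b,\ q-a-b\notin\Z .
\end{equation}

\begin{thm}[{Logarithmic Formula, \cite[Theorem 2.1]{AO}}]\label{log}
Assume that
\begin{equation}\label{inter}
\min(\{sa\},\{sb\})<\{sq\}<\max(\{sa\},\{sb\})\quad\text{for all } s\in\hat\Z^\times.
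\end{equation}
Then ${}_3F_2\left({n_1,n_2,q\atop a,\ b};x\right)\in\cL$ for all integers $n_1,n_2>0$.
\end{thm}

In \cite{AO} the hypothesis is also written as $\{sa\}+\{sb\}+2\{-sq\}-\{s(a-q)\}-\{s(b-q)\}=1$.
This is the same condition, because $\{sa\}+\{-sq\}-\{s(a-q)\}$ is $1$ if $\{sa\}>\{sq\}$ and is $0$ if $\{sa\}<\{sq\}$, and likewise for $b$.

The next statement is \cite[Conjecture 2.2]{AO}. It plays no role in the proof of Theorem \ref{log}.

\begin{thm}\label{converse}
If ${}_3F_2\left({n_1,n_2,q\atop a,\ b};x\right)\in\cL$ for some integers $n_1,n_2>0$, then \eqref{inter} holds.
\end{thm}

The three lemmas of \S\ref{cover-sect} are proved in full, but the ideas in them are classical.
Lemma \ref{mono} is the criterion of Landau and Errera for algebraic Gauss functions, and we prove it by the method of Beukers and Heckman \cite[Theorem 4.8]{BH}.
Lemma \ref{count} is a multiplicity count of Chevalley--Weil type \cite{CW}.
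Lemma \ref{abel} belongs to the theory of integration in finite terms begun by Abel and Liouville (see \cite{Kh}).
Its device, an operator that kills $H^1$ and so produces functions with prescribed zeros and poles, is that of the Manin--Drinfeld theorem \cite{Dr}.

The closest work we know of, apart from \cite{AO}, concerns Golyshev's prediction that $\exp\int \Phi\,dx/x$ is algebraic when $\Phi$ is an algebraic hypergeometric series whose coefficients are factorial ratios.
Delaygue and Rivoal \cite{DR} and Bostan \cite{Bo} proved this by arithmetic methods.
Kerr \cite{Ke} gave a Hodge-theoretic proof by normal functions, which is nearer in spirit to the argument here.

\section{Hypergeometric Coverings}\label{cover-sect}
\subsection{Differential Equation}
Put $\theta:=x\frac{d}{dx}$ and
\[
F:={}_3F_2\left({1,1,q\atop a,\ b};x\right)=\sum_{n=0}^\infty A_nx^n,\qquad
A_n=\frac{n!\,(q)_n}{(a)_n(b)_n}.
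\]
Since $(m)_n/n!=(n+1)_{m-1}/(m-1)!$ for an integer $m>0$, we have
\begin{equation}\label{shift}
{}_3F_2\left({n_1,n_2,q\atop a,\ b};x\right)=R(\theta)F,\qquad
R(\theta):=\frac{(\theta+1)_{n_1-1}(\theta+1)_{n_2-1}}{(n_1-1)!\,(n_2-1)!}.
\end{equation}
The recurrence $(n+a)(n+b)A_{n+1}=(n+1)(n+q)A_n$ gives
\begin{equation}\label{ode}
LF=(a-1)(b-1),\qquad L:=(\theta+a-1)(\theta+b-1)-x(\theta+1)(\theta+q).
\end{equation}
The operator $L$ is Fuchsian, with leading term $x^2(1-x)\frac{d^2}{dx^2}$ and Riemann scheme
\[
\left\{
\begin{matrix}
x=0&x=1&x=\infty\\
1-a&0&1\\
1-b&a+b-q-2&q
\end{matrix}
\right\}.
\]
Let $V$ be the space of solutions of $Ly=0$ near a small positive $x$, and let $G\subset\GL(V)$ be the monodromy group.
It is generated by local monodromies $T_0,T_1,T_\infty$ with $T_0T_1T_\infty=1$. Put
\[
\alpha:=e^{2\pi ia},\quad\beta:=e^{2\pi ib},\quad\mu:=e^{2\pi iq},\quad\lambda:=\alpha\beta/\mu.
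\]
By \eqref{nonint}, none of these is $1$, and $\mu\neq\alpha,\beta$.
The eigenvalues of $T_1$, $T_\infty$ and $T_1T_\infty=T_0^{-1}$ are $(1,\lambda)$, $(1,\mu)$ and $(\alpha,\beta)$ respectively.

\subsection{Monodromy}
\begin{lem}\label{mono}
The $G$-module $V$ is irreducible, and $G$ is finite if and only if \eqref{inter} holds.
\end{lem}
\begin{proof}
Let $v_1,v_2$ be nonzero vectors fixed by $T_1,T_\infty$ respectively.
They form a basis, as $T_1T_\infty$ fixes no nonzero vector. In this basis
\[
T_1=\begin{pmatrix}1&(1-\lambda)t_1\\0&\lambda\end{pmatrix},\qquad
T_\infty=\begin{pmatrix}\mu&0\\(1-\mu)t_2&1\end{pmatrix}
\]
for some $t_1,t_2\in\C$. Rescaling $v_2$ multiplies $t_1$ and divides $t_2$ by the same constant.
Put $\kappa:=t_1t_2$. The trace of $T_1T_\infty$ is $\alpha+\beta$, so
\begin{align*}
(1-\lambda)(1-\mu)\kappa&=\alpha+\beta-\lambda-\mu=-(\mu-\alpha)(\mu-\beta)/\mu,\\
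(1-\lambda)(1-\mu)(1-\kappa)&=(1-\alpha)(1-\beta).
\end{align*}
Hence $\kappa\neq0,1$ and
\begin{equation}\label{kappa}
\frac{\kappa}{1-\kappa}=\frac{\sin\pi(q-a)\,\sin\pi(b-q)}{\sin\pi a\,\sin\pi b}.
\end{equation}
The eigenvectors of $T_1$ are $v_1$ and $v_2-t_1v_1$, and those of $T_\infty$ are $v_2$ and $v_1-t_2v_2$.
They span four distinct lines since $\kappa\neq0,1$, so $V$ is irreducible.

A positive definite Hermitian form is $G$-invariant exactly when it makes each of these two pairs orthogonal.
If such a form exists, then $\kappa=|\langle v_1,v_2\rangle|^2/(\|v_1\|^2\|v_2\|^2)$, so $0<\kappa<1$.
If $0<\kappa<1$, we rescale so that $t_1=t_2=\sqrt\kappa$, and then
$\left(\begin{smallmatrix}1&\sqrt\kappa\\ \sqrt\kappa&1\end{smallmatrix}\right)$ is such a form.
By \eqref{kappa}, therefore, $G$ is unitarizable if and only if $\{q\}$ lies between $\{a\}$ and $\{b\}$.

Now rescale so that $(1-\mu)t_2=1$. The upper right entry of $T_1$ becomes $\alpha+\beta-\lambda-\mu$.
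Thus $G\subset\GL_2(\Z[\zeta])$, where $\zeta=e^{2\pi i/N}$ and $N$ is a common denominator of $a,b,q$.
The automorphism $\zeta\mapsto\zeta^s$ carries $T_1,T_\infty$ to the matrices attached to $(sa,sb,sq)$.
So \eqref{inter} says that all Galois conjugates of $G$ are unitarizable.
This is true if $G$ is finite. Conversely, if it is true, then the entries of the elements of $G$ lie in $\Z[\zeta]$ and are bounded in every complex embedding, so they are finite in number.
\end{proof}

\subsection{Cohomology of the Covering}
In the next two lemmas $C$ is a connected smooth projective curve over $\ol\Q$, and $G$ is any finite group of automorphisms of $\ol\Q(C)$ over $\ol\Q$.
We write $C$ also for the Riemann surface.

\begin{lem}\label{count}
Let $x:C\to\P^1$ be a Galois covering with group $G$, unramified outside $\{0,1,\infty\}$, and let $G_1,G_\infty$ be inertia groups over $1,\infty$.
Let $W$ be a nontrivial irreducible representation of $G$ with
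\[
\dim W^{G_1}+\dim W^{G_\infty}=\dim W.
\]
Then $W$ does not occur in $H^1(C,\C)$.
\end{lem}
\begin{proof}
Let $\Gamma\subset C$ be the inverse image of the real interval $[1,\infty]$.
Its complement covers $\C\setminus[1,\infty)$ with branching over $0$ only, so it is a disjoint union of discs.
Hence $\Gamma$ is a connected graph and $H^1(C,\C)\subset H^1(\Gamma,\C)$.
The group $G$ permutes the edges simply transitively, and the vertices form the two orbits $G/G_1$ and $G/G_\infty$.
Orienting the edges from $1$ to $\infty$, we get an exact sequence of $G$-modules
\[
0\lra\C\lra\C[G/G_1]\oplus\C[G/G_\infty]\lra\C[G]\lra H^1(\Gamma,\C)\lra0.
\]
By Frobenius reciprocity, the multiplicity of $W$ in $H^1(\Gamma,\C)$ is
$\dim W-\dim W^{G_1}-\dim W^{G_\infty}=0$.
\end{proof}

\subsection{Abelian Integrals}
\begin{lem}\label{abel}
Let $W$ be an irreducible $G$-module of meromorphic $1$-forms on $C$ which does not occur in $H^1(C,\C)$.
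If $\omega\in W$ is defined over $\ol\Q$, then
\begin{equation}\label{elem}
\omega=df+\sum_{j=1}^m c_j\frac{dh_j}{h_j}\qquad
\text{with } f\in\ol\Q(C),\ h_j\in\ol\Q(C)^\times,\ c_j\in\ol\Q.
\end{equation}
\end{lem}
\begin{proof}
The central idempotent $e\in\ol\Q[G]$ attached to $W$ fixes $\omega$ and kills $H^1(C,\C)$.
Write $e=\sum_k\xi_k\epsilon_k$, where $\epsilon_k\in\Z[G]$ and the $\xi_k\in\ol\Q$ are linearly independent over $\Q$.
Then each $\epsilon_k$ kills $H^1(C,\Q)$, and $\omega=\sum_k\xi_k\epsilon_k\omega$.
So it suffices to show that $\epsilon\omega$ has the form \eqref{elem} whenever $\epsilon=\sum n_\sigma\sigma\in\Z[G]$ kills $H^1(C,\Q)$.

Let $S\subset C(\ol\Q)$ be a nonempty finite $G$-stable set containing the poles of $\omega$.
If $\gamma$ is a loop in $C\setminus S$, the cycle $\gamma':=\sum n_\sigma\sigma(\gamma)$ pairs to zero with $H^1(C,\Q)$.
It is thus a boundary on $C$, because $H_1(C,\Z)$ is torsion free.
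For every meromorphic $1$-form $\eta$ with poles in $S$, the residue theorem now gives
\begin{equation}\label{period}
\int_\gamma\epsilon\eta=\int_{\gamma'}\eta\ \in\ 2\pi i\sum_{P\in S}\Z\cdot\Res_P\eta.
\end{equation}

Fix $Q\in S$. By Riemann--Roch, for each $P\in S\setminus\{Q\}$ there is a form $\eta_P$ over $\ol\Q$ whose only poles are simple poles at $P$ and $Q$, with residues $1$ and $-1$. Then
\[
\omega=\eta_0+\sum_{P\neq Q}c_P\eta_P,\qquad c_P:=\Res_P\omega\in\ol\Q,
\]
where $\eta_0$ has no residues. Fix a point $O\in C(\ol\Q)\setminus S$. By \eqref{period}, the functions
\[
f:=\int_O\epsilon\eta_0,\qquad h_P:=\exp\int_O\epsilon\eta_P
\]
are single-valued on $C\setminus S$.
They are meromorphic on $C$, since $\epsilon\eta_0$ is meromorphic and $\epsilon\eta_P$ has at most simple poles.
They are uniquely determined by forms and a point defined over $\ol\Q$, so they are fixed by $\Aut(\C/\ol\Q)$ and lie in $\ol\Q(C)$.
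Finally $\epsilon\omega=df+\sum c_P\,dh_P/h_P$.
\end{proof}

\section{Proof of Main Theorem}\label{proof-sect}
\subsection{Proof of Theorem \ref{log}}
The set $\cL$ is an $\ol{\Q(x)}$-vector space stable under $d/dx$.
By \eqref{shift}, it is enough to prove $F\in\cL$.
We regard $\ol{\Q(x)}$ as a subfield of the field $\cP:=\bigcup_n\ol\Q((x^{1/n}))$ of Puiseux series, and we evaluate convergent series at small $x>0$.

By \eqref{inter} we have $a-b\notin\Z$, so $V$ has a basis
\[
y_1\in x^{1-a}\Q[[x]],\qquad y_2\in x^{1-b}\Q[[x]].
\]
The group $G$ is finite by Lemma \ref{mono}.
Thus $y_1,y_2$ have finitely many branches, all of moderate growth, and so are algebraic over $\C(x)$.
Having rational coefficients, they are algebraic over $\Q(x)$.
Their conjugates generate over $\ol\Q(x)$ the function field of a Galois covering $C\to\P^1$ with group $G$.
It is unramified outside $\{0,1,\infty\}$, and $T_1,T_\infty$ generate inertia groups over $1,\infty$.

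Put
\[
w:=y_1y_2'-y_1'y_2\in\ol\Q(C)^\times,\qquad r:=\frac{(a-1)(b-1)}{x^2(1-x)},
\]
and define $u_1:=(Fy_2'-F'y_2)/w$ and $u_2:=(F'y_1-Fy_1')/w$. These lie in $\cP$.
From \eqref{ode} we get the formulas of variation of constants
\begin{equation}\label{var}
F=u_1y_1+u_2y_2,\qquad du_1=-\frac{ry_2}{w}\,dx,\qquad du_2=\frac{ry_1}{w}\,dx.
\end{equation}
So $du_1,du_2$ are meromorphic $1$-forms on $C$ defined over $\ol\Q$.
Since $G$ acts on $w$ by the determinant, their span is the $G$-module
\[
W\cong V\otimes(\det V)^{-1}\cong V^*.
\]
It is irreducible of dimension $2$, and each of $T_1,T_\infty$ has a one-dimensional fixed space in it.
By Lemma \ref{count}, $W$ does not occur in $H^1(C,\C)$.
By Lemma \ref{abel}, for $u=u_1$ or $u_2$ we can write
\[
du=df+\sum_jc_j\frac{dh_j}{h_j},\qquad f,h_j\in\ol{\Q(x)},\quad c_j\in\ol\Q.
\]

It remains to see that the constant of integration is algebraic.
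Divide $h_j$ by its leading monomial at $x=0$, say of exponent $m_j\in\Q$, and call the quotient $k_j$.
Then $k_j\in\ol{\Q(x)}$ and $\log k_j\in\cP$. Hence
\[
v:=u-f-\sum_jc_j\log k_j\in\cP,\qquad dv=\Big(\sum_jc_jm_j\Big)\frac{dx}{x}.
\]
The derivative of a Puiseux series has no term in $x^{-1}$, so $dv=0$ and $v\in\ol\Q$.
Thus $u_1,u_2\in\cL$, and $F\in\cL$ by \eqref{var}. \qed

\subsection{Proof of Theorem \ref{converse}}
We show that some nonzero element of $V$ has a finite $G$-orbit.
Such elements, together with $0$, form a $G$-stable subspace, which is then all of $V$ by irreducibility.
So $G$ is finite, and Lemma \ref{mono} gives \eqref{inter}.

Write $R(\theta)F=f+\sum_j g_j\log h_j$ with $f,g_j,h_j\in\ol{\Q(x)}$.
Take a finite set $\Sigma\supset\{0,1,\infty\}$ outside which all branches of $f,g_j,h_j^{\pm1}$ are holomorphic.
Let $\Pi:=\pi_1(\P^1\setminus\Sigma)$, and let $\Pi'$ be the subgroup of finite index that fixes $f$ and all $g_j,h_j$.
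By \eqref{ode}, $z_\gamma:=\gamma F-F$ lies in $V$ for every $\gamma\in\Pi$.

Suppose first that $z_\gamma\neq0$ for some $\gamma\in\Pi'$.
Then $R(\theta)z_\gamma\in2\pi i\sum_j\Z g_j$ is fixed by $\Pi'$.
The roots of $R$ are integers, so the monodromy at $0$ is unipotent on the kernel of $R(\theta)$, whereas $T_0$ has no eigenvalue $1$ on $V$.
Hence $R(\theta)$ is injective on $V$. It follows that $\Pi'$ fixes $z_\gamma$, which therefore has a finite orbit.

In the remaining case $\Pi'$ fixes $F$. Then $F$ has a finite orbit, and so does $z_\gamma$ for every $\gamma\in\Pi$.
We need only check that some $z_\gamma$ is nonzero.
If not, $F$ is a single-valued solution of the Fuchsian equation $\theta LF=0$, hence a rational function with no finite pole other than $1$.
Then $A_n$ is a polynomial in $n$ for large $n$.
This is impossible, because
\[
A_n\sim\frac{\Gamma(a)\Gamma(b)}{\Gamma(q)}\,n^{1+q-a-b}\quad(n\to\infty)
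\]
and $q-a-b\notin\Z$. \qed

\end{document}
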